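\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Fem}{F_{\rm em}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Euler--Maxwell Equations with Cylindrical Symmetry]
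{Global Solutions of the Compressible Euler--Maxwell Equations for Multi-Fluid Plasma
with Large Initial Data of Cylindrical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Euler--Maxwell equations for a plasma of finitely many fluids have a global
entropy solution for all cylindrically symmetric initial data of finite relative energy per unit
length. The data may be arbitrarily large and may contain vacuum, swirl, and axial flow. The axis
is included, no restriction is placed on the doping profile, and each fluid may have any adiabatic
exponent $\gamma>1$. The energy bound alone does not make the Lorentz force integrable. We show that
the gain of integrability of one-dimensional gas dynamics holds along light rays, and that it
combines with the characteristic form of the Maxwell equations into a closed estimate. This makes
the Lorentz force locally integrable and weakly stable away from the axis. As a special case, we
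obtain global solutions of the compressible Euler equations with large swirl.
\end{abstract}

\keywords{Euler--Maxwell equations, two-fluid plasma, doping profile, cylindrical symmetry, swirl,
large data, relative energy, higher integrability, compensated compactness}
\maketitle

\section{Introduction}

The Euler--Maxwell equations describe charged gases moving in the electromagnetic field that they
generate. They are the basic fluid model of a plasma, and the Euler--Poisson equations are their
electrostatic reduction. For $N\ge1$ fluids in $\R^3$, with the speed of light equal to $1$, they read
\begin{equation}\label{EM}
\begin{cases}
\partial_t\rho_i+\dv(\rho_i\bu_i)=0,\\
\partial_t(\rho_i\bu_i)+\dv(\rho_i\bu_i\otimes\bu_i)+\nabla p_i=e_i\rho_i(\bE+\bu_i\times\bB),\\
\partial_t\bE-\curl\bB=-\bj,\qquad \partial_t\bB+\curl\bE=0,\\
\dv\bE=\sum_ie_i\rho_i+d(\mathbf{x}),\qquad \dv\bB=0.
\end{cases}
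\end{equation}
Fluid $i$ has density $\rho_i$, velocity $\bu_i$, charge-to-mass ratio $e_i\in\R$, and pressure
$p_i=K_i\rho_i^{\gamma_i}$ with $K_i>0$ and $\gamma_i>1$. The current is $\bj=\sum_ie_i\rho_i\bu_i$,
and the doping profile $d$ is a fixed background charge. The electron--ion model is the case $N=2$.
We study the Cauchy problem
\begin{equation}\label{data}
(\rho_i,\bu_i,\bE,\bB)|_{t=0}=(\rho_{i,0},\bu_{i,0},\bE_0,\bB_0)
\end{equation}
with far-field state $(\rho_i^*,\mathbf 0,\mathbf 0,B_*\mathbf e_3)$, where $\rho_i^*>0$ and $B_*\in\R$.

For small data with vanishing generalized vorticity, dispersion prevents shocks. Global smooth
solutions were constructed by Germain--Masmoudi \cite{GM} for one fluid in $\R^3$, by
Guo--Ionescu--Pausader \cite{GIP} for two fluids in $\R^3$, and by Deng--Ionescu--Pausader \cite{DIP}
for one fluid in $\R^2$. Small vorticity is treated over long times in \cite{IL}, and small data
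with frictional damping in \cite{Duan,PWG}.

For large data one must allow shocks. Chen--Jerome--Wang \cite{CJW} obtained global weak solutions of
a one-dimensional, one-fluid Euler--Maxwell model with bounded data; see \cite{Natalini} for a
one-dimensional electrostatic model with two fluids. In several dimensions, the finite-energy
compactness theory of LeFloch--Westdickenberg \cite{LW} and Chen--Perepelitsa \cite{CP10} has led to
spherically symmetric solutions of the Euler equations \cite{CP15,CW}, of the Euler--Poisson equations
\cite{CHWY1,CHLWW}, and of the Euler--Riesz equations \cite{CCCY}. The work closest to ours is that of
Chen--He--Wang--Yuan \cite{CHWY2}, who treat a one-fluid plasma with doping profile and positive
far-field density. In all of these multidimensional results the velocity is radial and the force is
determined by the density. Indeed, spherical symmetry rules out a magnetic field. To our knowledge,
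it has remained open whether \eqref{EM} has global entropy solutions for large data in a
multidimensional symmetry class that carries a magnetic field and electromagnetic waves.

We solve this problem for cylindrical symmetry. Let $r=\sqrt{x_1^2+x_2^2}$, and suppose that the
radial, azimuthal, and axial components
\begin{equation}\label{sym}
\bu_i=(u_i,v_i,w_i),\qquad \bE=(E_1,E_2,E_3),\qquad \bB=(0,B_2,B_3),
\end{equation}
as well as $\rho_i$, depend only on $(t,r)$. We drop the index $i$ when one fluid is considered.
With $\ell(r)=r$ and $a=\ell'/\ell$, the fluid equations become
\begin{equation}\label{fluid}
\begin{cases}
(\ell\rho)_t+(\ell\rho u)_r=0,\\
(\ell\rho u)_t+\big(\ell(\rho u^2+p)\big)_r=\ell(ap+\rho F),\\
(\ell^2\rho v)_t+(\ell^2\rho uv)_r=e\ell^2\rho(E_2-uB_3),\\
(\ell\rho w)_t+(\ell\rho uw)_r=e\ell\rho(E_3+uB_2),
\end{cases}
\end{equation}
where the radial force is
\begin{equation}\label{force}
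F=av^2+\Fem,\qquad \Fem=e(E_1+vB_3-wB_2).
\end{equation}
The evolution equations for the field become
\begin{equation}\label{maxwell}
\begin{cases}
\partial_tE_1=-j_1,\\
\partial_tE_2+\partial_rB_3=-j_2,\qquad \partial_tB_3+\partial_rE_2+aE_2=0,\\
\partial_tE_3-\partial_rB_2-aB_2=-j_3,\qquad \partial_tB_2-\partial_rE_3=0.
\end{cases}
\end{equation}

Our starting point is the idea of \cite{CHWY2}, which builds on \cite{CW}. Although the mass and the
energy are infinite, the \emph{relative} energy controls the field. It then also controls the cubic
entropy flux of Lions--Perthame--Tadmor \cite{LPT}, when that flux is integrated inward from
infinity. Two obstacles stand in the way of applying this idea to \eqref{EM}.

\smallskip
(i) In \cite{CHWY2}, Gauss's law bounds the field pointwise away from the origin. Here the transverse
field is only in $L^2$, and the energy places $\rho\bu$ only in $L^{2\gamma/(\gamma+1)}_\loc$. The
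product $\rho\bu\times\bB$ is therefore undefined, and the cubic estimate multiplies it by another
power of the velocity. We estimate the entropy flux through \emph{light rays} as well as through the
lines of constant $r$. Let $Q$ be the supremum of these fluxes. Then $Q$ controls the current along
rays, the current controls a maximal function of the field, and these two control the force. The
outcome is $Q\le C(1+Q)^{\vartheta}$, with $\vartheta<1$ for all $\gamma_i>1$; see
Proposition~\ref{ray}. Light-cone estimates of the field go back to Glassey--Schaeffer \cite{GS} for
the relativistic Vlasov--Maxwell system, where the energy flux through a cone is positive because
particles are slower than light. A classical fluid can move at any speed, so that argument does not
apply, and the cubic flux takes its place.

\smallskip
(ii) The centrifugal force needs strong convergence of $\sqrt\rho\,v$, while compensated compactness
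gives information only on $(\rho,\rho u)$. We use the conservation of the canonical momenta, as in
\cite{GS}, and the mass coordinate of a weak solution, as in \cite{Wagner}. The canonical momenta are
fixed functions of that coordinate, which yields the convergence.

\smallskip
We do not claim uniqueness. Nor do we prove that the Lorentz force is absolutely integrable up to the
axis; Definition~\ref{def} and Remark~\ref{axis} state exactly how the equations hold there. Unlike
\cite{CHWY2}, we construct the solutions from inviscid approximations and do not take a
Navier--Stokes limit.

The main theorems are stated in \S2. In \S3 we solve a truncated problem and derive the energy
estimate. The estimate along light rays is proved in \S4. In \S5 we pass to the limit, and \S6
completes the proofs. The initial data are approximated in the appendix.

We write $y_\pm=\max\{\pm y,0\}$. Constants may always depend on $N$, $e_i$, $K_i$, $\gamma_i$,
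$\rho_i^*$, and $B_*$.

\section{Mathematical Problems and Main Theorems}

Set $\bW=(\bE,\bB-B_*\mathbf e_3)$, $H(\rho)=\frac{K}{\gamma-1}\rho^\gamma$, and
$H(\rho|\rho^*)=H(\rho)-H(\rho^*)-H'(\rho^*)(\rho-\rho^*)$. Up to a factor $2\pi$, the relative energy
per unit length is
\begin{equation}\label{energy}
\cE(t)=\int\Big(\sum_i\big(\tfrac12\rho_i|\bu_i|^2+H_i(\rho_i|\rho_i^*)\big)+\tfrac12|\bW|^2\Big)\ell\dd r.
\end{equation}
We denote by $\cE_0$ its value for the data \eqref{data}.

For each fluid, put
\[
\theta=\frac{\gamma-1}{2},\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12,\qquad
c=\frac{\sqrt{K\gamma}}{\theta}\rho^\theta,\qquad s=u+c\sigma\quad(|\sigma|\le1).
\]
Let $\av{\cdot}$ and $\av{\cdot}_1$ denote the averages in $\sigma$ with respect to the probability
densities proportional to $(1-\sigma^2)^\lambda$ and $(1-\sigma^2)^{\lambda+1}$. Integration by parts
gives, for locally Lipschitz $f$,
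\begin{equation}\label{ibp}
\theta c\rho\av{\sigma f(s)}=p\av{f'(s)}_1.
\end{equation}
The weak entropy pairs of one-dimensional isentropic gas dynamics are \cite{LPT}
\[
\eta^\psi=\rho\av{\psi(s)},\qquad q^\psi=\rho\av{(u+\theta c\sigma)\psi(s)}.
\]
If $\psi$ is convex, then $\eta^\psi$ is convex in $(\rho,\rho u)$. The choice $\psi=\frac12s^2$ gives
$\frac12\rho u^2+H(\rho)$, and we write $\bar\eta=\frac12\rho u^2+H(\rho|\rho^*)$. Smooth solutions of
\eqref{fluid} satisfy $(\ell\eta^\psi)_t+(\ell q^\psi)_r=\ell G^\psi[F]$, where
\begin{equation}\label{G}
G^\psi[F]=a\theta c\rho\av{\sigma(\psi(s)-u\psi'(s))}+\rho F\av{\psi'(s)}.
\end{equation}

Define the potentials and the mass coordinate by
\begin{equation}\label{pot}
\begin{aligned}
\Psi&=\Psi_0-\ell\int_0^tE_2\dd\tau, & A&=A_0-\int_0^tE_3\dd\tau, & X&=X_0-\ell\int_0^t\rho u\dd\tau,\\
\Psi_0&=\int_0^r\ell B_{3,0}\dd y, & A_0&=-\int_1^rB_{2,0}\dd y, & X_0&=\int_0^r\ell\rho_0\dd y.
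\end{aligned}
\end{equation}
Faraday's law and the conservation of mass give
\begin{equation}\label{potr}
\Psi_r=\ell B_3,\qquad A_r=-B_2,\qquad X_r=\ell\rho.
\end{equation}
The last two equations of \eqref{fluid} say that the canonical momenta $\ell v+e\Psi$ and $w+eA$ are
transported by the flow.

\begin{definition}[Entropy Solutions]\label{def}
Functions $(\rho_i,\bu_i,\bE,\bB)$ of form \eqref{sym} are a global entropy solution of finite
relative energy of \eqref{EM}--\eqref{data} if the following hold for each fluid. All the evolution
equations are understood together with their initial data.
\begin{enumerate}
\item[(i)] $\rho\ge0$, $\bu=\mathbf 0$ on $\{\rho=0\}$, and $\cE(t)\le\cE_0$ for a.e. $t>0$.
\item[(ii)] $\rho|\bW|^2$, and hence the Lorentz force, is locally integrable on
$[0,\infty)\times\{r>0\}$. The momentum equations hold in the sense of distributions on this set.
\item[(iii)] The Maxwell equations, including both divergence constraints, and the conservation laws
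\begin{equation}\label{cons}
\partial_t(\rho P)+\dv(\rho P\bu)=0\qquad\text{for }P\in\{1,\ rv+e\Psi,\ w+eA\}
\end{equation}
hold in the sense of distributions on all of $[0,\infty)\times\R^3$.
\item[(iv)] $(r\eta^\psi)_t+(rq^\psi)_r\le rG^\psi[F]$ in the sense of distributions on $\{r>0\}$, for
every convex $\psi\in C^1(\R)$ with bounded derivative.
\end{enumerate}
\end{definition}

To state the basic estimate, let
\[
Z=1+\sum_i\rho_i\big(|u_i|^3+c_i^3\big),\qquad I_{y,\xi}=\{t\in(0,T):\ y+\xi t>r_1\},
\]
and define
\begin{equation}\label{Q}
Q(T,r_1)=\max_{\xi\in\{-1,0,1\}}\ \esssup_{y\in\R}\int_{I_{y,\xi}}Z(t,y+\xi t)\dd t.
\end{equation}

\begin{theorem}[Main Theorem I: Existence of Global Solutions]\label{main1}
Let $N\ge1$ and $\gamma_i>1$. Let the data \eqref{data} be of form \eqref{sym}, with $\rho_{i,0}\ge0$,
$\cE_0<\infty$, and $\dv\bE_0=\sum_ie_i\rho_{i,0}+d$ in the sense of distributions. Then
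\eqref{EM}--\eqref{data} has a global entropy solution of finite relative energy. For all $T,r_1>0$,
it satisfies
\begin{equation}\label{mainest}
Q(T,r_1)+\sum_i\int_0^T\!\!\int_{r_1}^\infty\rho_i|\bW|^2\,r\dd r\dd t\le C(T,r_1,\cE_0).
\end{equation}
\end{theorem}

\begin{remark}[The axis]\label{axis}
By (iii), the axis is not a source of mass, charge, current, or canonical momentum. The axial momentum
equation holds across the axis in the form \eqref{cons} with $P=w+eA$. The two horizontal momentum
equations hold across the axis with the Lorentz force taken as an improper integral. To see this,
average a horizontal test field over the angle and integrate it in $x_3$. The resulting radial and
azimuthal components are $O(r)$. Their products with a cutoff $\chi(r/\epsilon)$ that vanishes near the
axis therefore have gradients bounded uniformly in $\epsilon$. Since $\rho|\bu|^2+p$ is locally
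integrable, every term other than the force converges as $\epsilon\to0$ by dominated convergence.
Hence the force term converges as well, and the identity holds in the limit.
\end{remark}

\begin{remark}[Flows with swirl]
If $N=1$ and $e_1=0$, there is no Lorentz force. Theorem~\ref{main1} then gives weak solutions of the
isentropic Euler equations in the usual sense on $[0,\infty)\times\R^3$, with arbitrary swirl and axial
velocity of finite energy per unit length. The solutions of \cite{CP15,CW} have purely radial velocity.
\end{remark}

We now describe the approximate problem. For $\delta\in(0,1)$, we replace the axis by a thin tube:
\[
\ell(r)=\max\{r,\delta\}\quad\text{for }r\in\R,\qquad 0\le a=\ell'/\ell\le1/\ell\le1/\delta.
\]
Formulas \eqref{fluid}--\eqref{maxwell} and \eqref{energy}--\eqref{potr} are then read with this $\ell$
on the whole line. We call data \emph{regular} if they are smooth, $\rho_{i,0}>0$, and they equal the
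far-field state outside a compact subset of $(\delta,\infty)$. For such data, the relations
\begin{equation}\label{LP}
\Lambda(X_0)=\ell v_0+e\Psi_0,\qquad \Pi(X_0)=w_0+eA_0
\end{equation}
define Lipschitz functions $\Lambda,\Pi\in C^1(\R)$, and $\Pi$ is bounded. We \emph{define} the
transverse velocities by
\begin{equation}\label{vw}
\ell v=\Lambda(X)-e\Psi,\qquad w=\Pi(X)-eA.
\end{equation}
We also add to the radial force a friction that acts only on very fast inflow:
\[
F_\delta=\theta ac\,(u+\delta^{-1})_-,\qquad F_\delta\ge0,\qquad uF_\delta\le0.
\]

An \emph{approximate solution} on $[0,T]$ is a family of bounded functions $\rho_i\ge0$, $\bu_i$, $\bW$
that equals the far-field state outside a bounded interval of $r$ and has the following two
properties. First, \eqref{maxwell} and \eqref{vw} hold, with the given data. Second, for each fluid and
every convex $\psi\in C^1$, the formula
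\begin{equation}\label{D}
\int\varphi\dd D^\psi=\iint\ell\big(\eta^\psi\varphi_t+q^\psi\varphi_r+G^\psi[F+F_\delta]\varphi\big)\dd r\dd t
+\int\ell\,\eta^\psi|_{t=0}\,\varphi(0,r)\dd r
\end{equation}
defines a nonnegative measure $D^\psi$ on $[0,T)\times\R$. The choices $\psi=\pm1,\pm s$ give the first
two equations of \eqref{fluid}, with force $F+F_\delta$. Lipschitz test functions are admissible.
Formula \eqref{D} is linear in $\psi$, and we write $D^*$ for the measure with $\psi=\frac12s^2$. If
$|\psi''|\le1$, then $\frac12s^2\pm\psi$ are convex, so that
\begin{equation}\label{DD}
|D^\psi|\le D^*.
\end{equation}

\begin{theorem}[Main Theorem II: Approximate Solutions and Their Limit]\label{main2}\hfill

\noindent\textbf{Part 1.} For every $\delta\in(0,1)$, $T>0$, and all regular data, an approximate
solution exists on $[0,T]$. It satisfies \eqref{bee} and \eqref{rayest} below.

\smallskip
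\noindent\textbf{Part 2.} For data as in Theorem~{\rm\ref{main1}}, take $\delta_n\to0$ and regular data
from Lemma~{\rm\ref{init}}, and solve on $[0,n]$. Along a subsequence,
\[
(\sqrt{\rho_i^n},\sqrt{\rho_i^n}\,\bu_i^n)\to(\sqrt{\rho_i},\sqrt{\rho_i}\,\bu_i),\qquad
(\bW^n,\sqrt{\rho_i^n}\,\bW^n)\rightharpoonup(\bW,\sqrt{\rho_i}\,\bW)
\]
in $L^2_\loc([0,\infty)\times(0,\infty))$. The limit is a solution in the sense of
Definition~{\rm\ref{def}} and satisfies \eqref{mainest}.
\end{theorem}

We use two known results, valid for all $\gamma>1$. Their usual normalization of $K$ is reached by
rescaling $\rho$.

\begin{theorem}[\cite{DiPerna,DCL,LPT,LPS}]\label{A}
Suppose that $\rho_0\ge0$ and $|u_0|+c_0\le M$ on $\R$. Then the system $\rho_t+(\rho u)_r=0$,
$(\rho u)_t+(\rho u^2+p)_r=0$ has a global weak solution with these data and with $|u|+c\le M$. It
satisfies $\eta^\psi_t+q^\psi_r\le0$, including the initial term, for every convex $\psi$.
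\end{theorem}

\begin{theorem}[{\cite{CP10}; see also \cite[Theorem 1.2]{HPWWZ}}]\label{B}
Let $(\rho^n,u^n)$ be defined on an open set of the $(t,r)$-plane. Suppose that
$(\rho^n)^{\gamma+1}+(\rho^n)^{\gamma+\theta}+\rho^n|u^n|^3$ is bounded in $L^1_\loc$, and that
$\eta^\psi_t+q^\psi_r$, evaluated on the sequence, is relatively compact in $H^{-1}_\loc$ for every
$\psi\in C_c^2(\R)$. Then a subsequence of $(\rho^n,\rho^nu^n)$ converges a.e.
\end{theorem}

The proof of Theorem~\ref{B} is local in $(t,r)$, and the theorem is used in this local form in
\cite{CW,CHWY2}. To check its hypothesis we use Murat's lemma \cite{Murat}: a sequence that is locally
bounded both in the space of measures and in $W^{-1,p}$ for some $p>2$ is relatively compact in
$H^{-1}_\loc$.

\section{Construction of Approximate Solutions and Basic Estimates}

The Maxwell system \eqref{maxwell} has five characteristic variables $f$. They are $E_1$, with speed
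$\xi=0$, and $E_2+\xi(B_3-B_*)$ and $E_3-\xi B_2$, with speeds $\xi=\pm1$. Each of them satisfies
\begin{equation}\label{char}
|(\partial_t+\xi\partial_r)f|\le|\bj|+a|\bW|.
\end{equation}
For fixed $\delta$ and fixed regular data, \eqref{pot} and \eqref{vw} give
\begin{equation}\label{vwbound}
|v|+|w|\le C\Big(1+\int_0^t\big(|\rho u|+|\bW|\big)(\tau,r)\dd\tau\Big).
\end{equation}

\subsection{The truncated problem}
For $L>0$, let $F^L=\max\{-L,\min\{F,L\}\}$. The \emph{truncated problem} is the approximate problem
with $F^L$ in place of $F$ in \eqref{D}.

\begin{lemma}\label{trunc}
The truncated problem has a solution on $[0,T]$.
\end{lemma}

\begin{proof}
We use fractional steps, in the spirit of \cite{DCL}. Write $U=(\rho,\rho u)$.

\smallskip
\noindent\textbf{1. The scheme.} Let $h>0$ be the time step. On the slab $(k-1)h<t<kh$, let each $U_i^h$
be a solution given by Theorem~\ref{A}, and denote by $U^-_k$ its weak-$*$ limit as $t\uparrow kh$.
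Given these functions, \eqref{maxwell}, \eqref{pot}, and \eqref{vw} form a linear system for $\bW^h$
with bounded coefficients. It has a unique bounded solution, obtained by iteration along the
characteristics. Let $\bar F_k(r)$ be the time average of $F^L$ over the slab. We obtain the data
$U_k^+$ for the next slab by solving, for time $h$ and at each $r$,
\begin{equation}\label{ode}
\dot\rho=-a\rho u,\qquad \dot u=\bar F_k+F_\delta,
\end{equation}
starting from $U^-_k$. Vacuum states are left unchanged.

\smallskip
\noindent\textbf{2. Bounds.} Along \eqref{ode} we have $\dot c=-\theta acu$. By considering the two signs
of $u$, we find
\[
\frac{\rm d}{{\rm d}t}(|u|+c)\le L+\theta ac\,\delta^{-1}\le L+\theta\delta^{-2}c.
\]
The homogeneous step does not increase $\sup(|u|+c)$. Hence $|u^h|+c^h$ is bounded on $[0,T]$,
uniformly in $h$. By \eqref{char}, \eqref{vwbound}, and Gr\"onwall's inequality, so are $\bW^h$, $v^h$,
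and $w^h$.

On this bounded set of states, the flux $\rho u(\frac12u^2+H'(\rho)-H'(\rho^*))$ of $\bar\eta$ is
bounded in modulus by $V\bar\eta$ for some $V\ge1$. So the entropy inequality shows that, in the
homogeneous step, a perturbation of $(\rho^*,0)$ spreads with speed at most $V$. The field spreads with
speed at most $1$, and \eqref{ode} fixes $(\rho^*,0)$ where $\bar F_k=0$. By induction, the solution
equals the far-field state for $|r|\ge R+Vt$, with $R$ and $V$ independent of $h$.

\smallskip
\noindent\textbf{3. Compactness.} For convex $\psi$, the function $\eta^\psi$ is weakly lower
semicontinuous, so the entropy inequality holds on each closed slab with final value $U^-_k$. For
$\psi\in C^1$, \eqref{ode} gives, uniformly in $k$ and $r$,
\begin{equation}\label{jump}
\eta^\psi(U_k^+)-\eta^\psi(U_k^-)=h\big(G^\psi[\bar F_k+F_\delta]-aq^\psi\big)(U_k^-)+o(h).
\end{equation}
Thus, for convex $\psi$, $\eta^\psi_t+q^\psi_r$ is a locally bounded measure minus a nonnegative
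measure. The latter is locally bounded because $\eta^\psi$ and $q^\psi$ are bounded. Every
$\psi\in C^2_c$ is a difference of convex functions. Murat's lemma and Theorem~\ref{B} therefore give
$U^h\to U$ a.e. along a subsequence.

Let $\bW,v,w$ solve \eqref{maxwell}, \eqref{pot}, and \eqref{vw} with the limits $U_i$. Then
\[
|\bj^h-\bj|\le C\sum_i|U_i^h-U_i|+C\int_0^t\Big(\sum_i|U_i^h-U_i|+|\bW^h-\bW|\Big)\dd\tau.
\]
By Gr\"onwall's inequality, $(\bW^h,v^h,w^h)\to(\bW,v,w)$ in $L^2$. Consequently, the step function
equal to $\bar F_k$ on the $k$th slab converges to $F^L$ in $L^1$.

\smallskip
\noindent\textbf{4. Consistency.} Let $\bar U^h$ equal $U^-_k$ on the $k$th slab. The homogeneous
equations give $\bar U^h-U^h\to0$ in the sense of distributions, so that $\bar U^h\rightharpoonup U$.
The entropy inequality gives $\int\bar\eta(\bar U^h(t))\dd r\le\int\bar\eta(U^h(t))\dd r$ for a.e. $t$.
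Hence $\limsup\iint\bar\eta(\bar U^h)\le\iint\bar\eta(U)$. Since $\bar\eta$ is continuous and strictly
convex on the compact convex set $\{|u|+c\le M\}$, it follows that $\bar U^h\to U$ strongly in $L^1$.
We now sum the entropy inequalities over the slabs and use \eqref{jump}. In the limit,
\[
\eta^\psi_t+q^\psi_r\le G^\psi[F^L+F_\delta]-aq^\psi,
\]
including the initial term. Testing with $\ell\varphi$ gives \eqref{D}.
\end{proof}

\subsection{Basic estimates}
In this subsection we consider any approximate solution. This includes a solution of the truncated
problem on a time interval where $|F|\le L$.

\begin{lemma}[Basic Energy Estimate]\label{lembee}
All four equations of \eqref{fluid} hold, with force $F+F_\delta$. For a.e. $t$,
\begin{equation}\label{bee}
\cE(t)+\sum_iD_i^*([0,t]\times\R)\le\cE(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pot} and \eqref{potr}, the functions $X$, $\Psi$, $A$ are locally Lipschitz, and
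$X_t+uX_r=0$. Hence $v$ and $w$ are locally Lipschitz, and
\[
v_t+uv_r=-auv+e(E_2-uB_3),\qquad w_t+uw_r=e(E_3+uB_2).
\]
Together with the mass equation, this gives the last two equations of \eqref{fluid}. It also shows that
the transverse kinetic energy $\frac12\ell\rho(v^2+w^2)$ obeys a balance law with source
\[
\ell\rho\big(-auv^2+ev(E_2-uB_3)+ew(E_3+uB_2)\big).
\]
By \eqref{D}, $\ell\bar\eta$ obeys a balance law with source $\ell\rho u(F+F_\delta)-D^*$. The two
sources add up to $\ell e\rho\,\bu\cdot\bE+\ell\rho uF_\delta-D^*$. The characteristic form of
\eqref{maxwell} gives
\[
\big(\tfrac12\ell|\bW|^2\big)_t+\big(\ell(E_2(B_3-B_*)-E_3B_2)\big)_r=-\ell\,\bj\cdot\bE.
\]
All the fluxes have compact support in $r$. Adding these laws and using $uF_\delta\le0$ yields
\eqref{bee}.
\end{proof}

\begin{lemma}[Mass Flux through the Tube]\label{tube}
If $\cE(0)\le\bar\cE$, then for $0\le t\le T$ and $0\le r\le R$,
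\[
|X(t,0)|\le C(T,\bar\cE)\,\delta^{\frac{\gamma-1}{2\gamma}},\qquad |X(t,r)|\le C(T,R,\bar\cE).
\]
\end{lemma}

\begin{proof}
We have $\rho^\gamma\le C(1+\bar\eta)$. By \eqref{bee} and H\"older's inequality,
\[
\int_{-1}^0\delta\rho\dd r\le C\delta^{\frac{\gamma-1}{\gamma}},\qquad
\int_{-1}^0\delta|\rho u|\dd r\le C\delta^{\frac{\gamma-1}{2\gamma}}.
\]
The first integral bounds the oscillation of $X(t,\cdot)$ on $[-1,0]$. By \eqref{pot}, the second bounds
its mean, since $|X_0|\le\delta\rho^*$ there. This proves the first estimate. The second follows from
$X_r=\ell\rho$ and \eqref{bee}.
\end{proof}

\section{Uniform Higher Integrability of the Approximate Solutions}

We modify the generator $\frac12s|s|$ of \cite{LPT} so that its entropy vanishes near the far-field
state. For each fluid, let $c^*$ be the value of $c$ at $\rho^*$, and set
\begin{equation}\label{psi}
k=2c^*+2+\frac2\theta,\qquad \psi(s)=\frac12\sgn(s)(|s|-k)_+^2,\qquad \Sigma=\{|u|+c>k\}.
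\end{equation}
This $\psi$ is odd, $\psi'=(|s|-k)_+\ge0$, and $|\psi''|\le1$.

\begin{lemma}\label{entropy}
For $\psi$ in \eqref{psi}, there are constants $b,C>0$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] $\eta^\psi$, $q^\psi$, and $\av{\psi'}$ vanish off $\Sigma$. On $\Sigma$, we have
$\rho(1+|u|+c)^2\le C\bar\eta$. In particular, $|\eta^\psi|\le C\bar\eta$.
\item[\rm(b)] For $|\xi|\le1$, we have $q^\psi-\xi\eta^\psi\ge\big(b\rho(|u|^3+c^3)-C\big)_+$.
\item[\rm(c)] $\theta c\rho\av{\sigma(\psi-u\psi')}\ge-C\bar\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Off $\Sigma$, we have $|s|\le k$ for all $\sigma$. On $\Sigma$, either $|u|\ge\max\{c,1\}$, or
$c\ge\max\{|u|,c^*+1\}$. In the first case we use $\rho u^2\le2\bar\eta$. In the second we use
$\rho c^2\le CH(\rho|\rho^*)$.

(b) Write $q^\psi-\xi\eta^\psi=\rho(u-\xi)\av{\psi}+\theta c\rho\av{\sigma\psi}$. Since $\psi$ is odd and
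nondecreasing, $u\av\psi\ge0$ and $\av{\sigma\psi}\ge0$. This proves nonnegativity when $|u|\ge1$.
Suppose that $|u|<1$ and $\psi(s)\ne0$. Then $\sigma$ has the sign of $s$, and
$\theta c|\sigma|>\theta(k-1)\ge2\ge|u-\xi|$. Hence $(u-\xi+\theta c\sigma)\psi(s)\ge0$, which proves
nonnegativity in this case too.

Next, $u\av{s|s|}+\theta c\av{\sigma s|s|}$ is continuous and homogeneous of degree three in $(u,c)$.
Both terms are nonnegative, the second is positive if $c>0$, and the first equals $|u|^3$ if $c=0$.
So the sum is at least a positive multiple of $(|u|+c)^3$. Since $|\psi-\frac12s|s||\le k|s|$, we obtain
\[
q^\psi-\xi\eta^\psi\ge3b\rho(|u|+c)^3-C\rho(1+|u|+c)^2\ge2b\rho(|u|+c)^3-C\rho.
\]
Finally, $C\rho\le b\rho c^3+C'$.

(c) By \eqref{ibp}, the left side equals
\[
p\av{\psi'-u\psi''}_1=p\big\langle(c\sigma\sgn s-k)\mathbf 1_{\{|s|>k\}}\big\rangle_1.
\]
The function $\sgn(s)\mathbf 1_{\{|s|>k\}}$ is nondecreasing in $\sigma$, so the term containing
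$\sigma$ has nonnegative average. The other term is at least $-kp\mathbf 1_\Sigma$, and we apply (a).
\end{proof}

\begin{proposition}[Estimate along Light Rays]\label{ray}
Consider an approximate solution on $[0,T]$ with $T\le\bar T$ and $\cE(0)\le\bar\cE$. Let $r_1\in\R$
satisfy $\ell(r_1)\ge\ell_1>0$, and put $\Omega=(0,T)\times(r_1,\infty)$. Then
\begin{equation}\label{rayest}
Q(T,r_1)+\iint_\Omega Z|\bW|^2\,\ell\dd r\dd t\le C(\bar T,\ell_1,\bar\cE).
\end{equation}
The constant does not depend otherwise on $\delta$, on $r_1$, or on the data.
\end{proposition}

\begin{proof}
The number $Q=Q(T,r_1)$ is finite because the solution is bounded. Put
$\beta=\min_i(1+3\theta_i)>1$. Since $Z\ge1$ and $\rho c^3$ is a multiple of $\rho^{1+3\theta}$,
\begin{equation}\label{Zpow}
\rho\le CZ^{\frac1\beta},\qquad
\rho(|u|+c)^2\le C\rho^{\frac13}Z^{\frac23}\le CZ^{\frac23+\frac1{3\beta}}.
\end{equation}
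By H\"older's inequality, for $0<\mu\le1$ and a.e. $y$,
\begin{equation}\label{holder}
\int_{I_{y,\xi}}Z^\mu(t,y+\xi t)\dd t\le CQ^\mu.
\end{equation}
Note also that $a\le1/\ell_1$ in $\Omega$. We divide the proof into three steps.

\smallskip
\noindent\textbf{1. The flux is bounded by the force.} Fix one fluid and $\xi\in\{-1,0,1\}$. Let
$g\ge0$ be continuous with compact support and $\int g=1$, and put $\Gamma(y)=\int_{-\infty}^yg$. Let
$\omega(r)$ be Lipschitz and nondecreasing, with $0\le\omega\le1$ and $\omega=0$ for $r\le r_1$. We use
\eqref{D} up to a.e. time $t<T$, with $\psi$ from \eqref{psi} and
\[
\varphi=\Gamma(r-\xi t)\,\omega(r).
\]
No term arises at infinity, because $\eta^\psi$, $q^\psi$, $G^\psi$, and $D^\psi$ vanish there. By
Lemma~\ref{entropy}(b) with $\xi=0$, we have $q^\psi\ge0$. Hence
\[
\eta^\psi\varphi_t+q^\psi\varphi_r\ge g(r-\xi t)\,\omega\,(q^\psi-\xi\eta^\psi)\ge0.
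\]
The terms at the initial and final times are bounded by Lemma~\ref{entropy}(a) and \eqref{bee}. The
term containing $D^\psi$ is bounded by \eqref{DD} and \eqref{bee}. The centrifugal force and the
friction point outward, and $\psi'\ge0$. So Lemma~\ref{entropy}(c) gives
\[
-G^\psi[F+F_\delta]\le Ca\bar\eta+\rho|\Fem|\av{\psi'}.
\]
Letting $t\uparrow T$ and $\omega\uparrow\mathbf 1_{\{r>r_1\}}$, we obtain
\[
\ell_1\iint_\Omega g(r-\xi t)\,(q^\psi-\xi\eta^\psi)\dd r\dd t\le C+\mathcal I,
\]
where
\[
\mathcal I=\sum_i\iint_\Omega\ell\rho_i|F_{{\rm em},i}|\av{\psi_i'}\dd r\dd t.
\]
We apply Lemma~\ref{entropy}(b), sum over the fluids, and take the supremum over $g$ and $\xi$. This
gives
\begin{equation}\label{step1}
Q\le C(1+\mathcal I).
\end{equation}

\smallskip
\noindent\textbf{2. The field is bounded by the flux.} Let $f$ be a characteristic variable with speed
$\xi$, and define
\[
f^\sharp(y)=\sup_{t\in I_{y,\xi}}|\sqrt\ell f|(t,y+\xi t),
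\]
with $f^\sharp(y)=0$ if $I_{y,\xi}$ is empty. Put $t_\xi=T$ if $\xi=1$, and $t_\xi=0$ otherwise. If the
interval $I_{y,\xi}$ is nonempty, then $t_\xi$ is one of its endpoints. Integrating \eqref{char} from
this endpoint gives, for a.e. $y$,
\[
f^\sharp(y)\le|\sqrt\ell f|(t_\xi,y+\xi t_\xi)+\int_{I_{y,\xi}}\sqrt\ell\,\big(|\bj|+2a|\bW|\big)\dd t.
\]
The first term and the term containing $a$ are bounded in $L^2({\rm d}y)$ by \eqref{bee}. For the field,
that estimate holds at every time, since $\bW$ is continuous in $t$ with values in $L^2$. For the
current, \eqref{Zpow} and \eqref{holder} give
\[
\Big(\int_{I_{y,\xi}}\sqrt\ell\,\rho|\bu|\dd t\Big)^2
\le\int_{I_{y,\xi}}\rho\dd t\int_{I_{y,\xi}}\ell\rho|\bu|^2\dd t
\le CQ^{\frac1\beta}\int_{I_{y,\xi}}\ell\rho|\bu|^2\dd t.
\]
We integrate in $y$ and use \eqref{bee} again. This yields
$\|f^\sharp\|_{L^2}^2\le C(1+Q)^{1/\beta}$. Since $|\bW|^2\le\sum_ff^2$, \eqref{holder} now gives, for
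$0<\mu\le1$,
\begin{equation}\label{step2}
\iint_\Omega Z^\mu|\bW|^2\ell\dd r\dd t
\le\sum_f\int f^\sharp(y)^2\int_{I_{y,\xi}}Z^\mu\dd t\dd y\le C(1+Q)^{\mu+\frac1\beta}.
\end{equation}

\smallskip
\noindent\textbf{3. The estimate closes.} We have
\[
|\Fem|\le C(1+|v|+|w|)|\bW|+C|v|,\qquad 0\le\av{\psi'}\le(|u|+c)\mathbf 1_\Sigma.
\]
By Lemma~\ref{entropy}(a) and \eqref{bee},
\[
\iint_{\Omega}\mathbf 1_\Sigma\,\ell\rho\big((1+|u|+c)^2+v^2+w^2\big)\dd r\dd t\le C.
\]
The Cauchy--Schwarz inequality, \eqref{Zpow}, and \eqref{step2} with $\mu=\frac23+\frac1{3\beta}$ imply
\[
\mathcal I\le C+C\sum_i\Big(\iint_\Omega\ell\rho_i(|u_i|+c_i)^2|\bW|^2\dd r\dd t\Big)^{\frac12}
\le C(1+Q)^{\frac13+\frac2{3\beta}}.
\]
The exponent is less than $1$ because $\beta>1$. Thus \eqref{step1} gives $Q\le C$. Taking $\mu=1$ in
\eqref{step2} completes the proof.
\end{proof}

The same estimate allows us to remove the truncation.

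\begin{lemma}\label{remove}
Fix $\delta$, $T$, and regular data. If $L$ is large enough, then the solution in
Lemma~{\rm\ref{trunc}} satisfies $|F|\le L$ on $[0,T]$.
\end{lemma}

\begin{proof}
All the constants in this proof are independent of $L$. Let $\Theta(t)$ be the largest of the sup norms
on $[0,t]\times\R$ of the $v_i$, the $w_i$, and the five characteristic variables. By \eqref{char},
\eqref{pot}, and \eqref{vw}, $\Theta$ is continuous. Moreover, $|F|\le C_0(1+\Theta(t))^2$ up to time
$t$. For large $L$, let $t_*$ be the largest $t\le T$ such that $C_0(1+\Theta(t))^2\le L$.

The truncation is inactive on $[0,t_*]$. So Proposition~\ref{ray} applies there for every $r_1$, with
$\ell_1=\delta$. It shows that $\int\rho(1+|u|)\dd t\le C$ along a.e. line of speed $0$ or $\pm1$. Let
$M(t)$ be the sup norm of $\bW$ on $[0,t]\times\R$. For $t\le t_*$, \eqref{vwbound} gives
$|v|+|w|\le C(1+\int_0^tM)$. Integrating \eqref{char} along the lines then gives
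$M(t)\le C(1+\int_0^tM)$. By Gr\"onwall's inequality, $\Theta(t_*)\le C_1$. If $L>C_0(1+C_1)^2$, the
continuity of $\Theta$ forces $t_*=T$.
\end{proof}

\begin{lemma}[Higher Integrability of the Density]\label{density}
Let $2\delta<r_1<r_2$ and $\cE(0)\le\bar\cE$. Then, for each fluid,
\[
\int_0^T\!\!\int_{r_1}^{r_2}\big(\rho^{\gamma+1}+\rho|F|+\delta^{-1}\rho F_\delta\big)\dd r\dd t
\le C(T,r_1,r_2,\bar\cE).
\]
\end{lemma}

\begin{proof}
For $r\ge r_1/2$, we have
\[
\rho|F|\le C\rho(1+v^2+w^2+|\bW|^2),\qquad \rho F_\delta\le C\delta\rho cu^2\le C\delta Z.
\]
So \eqref{bee} and \eqref{rayest} bound the two force terms, also on $[r_1/2,r_2+1]$. Take
$\zeta\in C^1_c((r_1/2,r_2+1))$ with $\zeta\ge0$ and $\zeta=1$ on $[r_1,r_2]$. As in \cite{LW}, we test
the radial momentum equation with $\zeta X$. Since $X_t=-r\rho u$ and $X_r=r\rho$, the terms containing
$\rho^2u^2$ cancel. For a.e. $t$,
\[
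\int_0^t\!\!\int\zeta r^2\rho p\dd r\dd\tau=\Big[\int\zeta Xr\rho u\dd r\Big]_0^t
-\int_0^t\!\!\int X\Big(\zeta'r(\rho u^2+p)+\zeta p+\zeta r\rho(F+F_\delta)\Big)\dd r\dd\tau.
\]
The right side is bounded by \eqref{bee}, Lemma~\ref{tube}, and the bounds on the forces.
\end{proof}

\section{Limits of the Approximate Solutions}

Consider the sequence in Part 2 of Theorem~\ref{main2}. In this section, local spaces refer to
$[0,\infty)\times(0,\infty)$, and we pass to subsequences without comment. On each compact subset of
this region, $\ell=r$ for large $n$.

\begin{lemma}[Density and Radial Velocity]\label{lim1}
For each fluid, there are $\rho\ge0$ and $u$ such that $(\rho^n,\rho^nu^n)\to(\rho,\rho u)$ a.e. If
$\Phi(\rho,u)$ is continuous for $\rho>0$ and $|\Phi|\le C\rho(1+u^2+c^2)$, then
$\Phi(\rho^n,u^n)\to\Phi(\rho,u)$ in $L^1_\loc$. Moreover, $\sqrt{\rho^n}\to\sqrt\rho$ and
$\sqrt{\rho^n}u^n\to\sqrt\rho\,u$ in $L^2_\loc$.
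\end{lemma}

\begin{proof}
Proposition~\ref{ray} with $\xi=0$ and Lemma~\ref{density} give the integrability required in
Theorem~\ref{B}, since $1+3\theta=\gamma+\theta$. Let $\psi\in C_c^2$. Because $\lambda>-\frac12$, a
$\sigma$-interval of length $\epsilon$ has probability at most $C\sqrt\epsilon$. Hence
$c\av{|\psi(s)|}\le C\sqrt c$. Writing $u+\theta c\sigma=s-(1-\theta)c\sigma$, we get
\[
|\eta^\psi|+|q^\psi|\le C\rho(1+\sqrt c)\le C\big(1+\rho^{\frac{\gamma+3}4}\big).
\]
Thus $\eta^\psi$ and $q^\psi$ are bounded in $L^{p}_\loc$ with $p=\frac{4(\gamma+1)}{\gamma+3}>2$. By
\eqref{D},
\[
\eta^\psi_t+q^\psi_r=G^\psi[F+F_\delta]-r^{-1}q^\psi-r^{-1}D^\psi.
\]
The right side is locally bounded in the space of measures, by \eqref{DD}, \eqref{bee}, and
Lemma~\ref{density}. Murat's lemma and Theorem~\ref{B} give the a.e. convergence.

On $\{\rho>0\}$, we have $u^n\to u$ a.e. On $\{\rho=0\}$, we set $u=0$. For any bounded measurable set
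$S$ with compact closure in the region,
\[
\iint_S\rho^n|u^n|^2\le\Big(\iint_S\rho^n\Big)^{\frac13}\Big(\iint_S\rho^n|u^n|^3\Big)^{\frac23}.
\]
This inequality and the bound on $(\rho^n)^{\gamma+1}$ show that $\rho^n(1+|u^n|^2+|c^n|^2)$ is locally
equi-integrable and tends to $0$ in $L^1_\loc$ on $\{\rho=0\}$. In particular, the limit of $\rho^nu^n$
vanishes there. The remaining assertions follow from Vitali's theorem.
\end{proof}

By \eqref{bee}, $\bW^n$ converges weakly-$*$ in $L^\infty(0,\infty;L^2_\loc)$ to some $\bW$. Define
$\Psi$, $A$, and $X$ from the limits by \eqref{pot}, with $\ell=r$. Let $\Lambda,\Pi\in L^2_\loc([0,\infty))$
be as in Lemma~\ref{init}.

\begin{lemma}[Transverse Velocities]\label{lim2}
We have $X(t,r)=\int_0^r\rho(t,y)\,y\dd y$ a.e. Define $v$ and $w$ by \eqref{vw} on $\{\rho>0\}$, and by
zero elsewhere. Then $\sqrt{\rho^n}(v^n,w^n)\to\sqrt\rho\,(v,w)$ in $L^2_\loc$.
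\end{lemma}

\begin{proof}
By \eqref{pot} and Lemma~\ref{lim1}, $X^n\to X$ in $L^1_\loc$, and hence a.e. On the other hand,
$X^n(t,r)=X^n(t,0)+\int_0^r\ell\rho^n\dd y$. The first term tends to $0$ by Lemma~\ref{tube}. The
$L^\gamma$ bound from \eqref{bee} excludes concentration of $\ell\rho^n$ at $y=0$. This proves the
formula for $X$.

By \eqref{pot}, \eqref{potr}, and \eqref{bee}, the functions $\Psi^n$ and $A^n$ are bounded in
$L^\infty_tH^1_r\cap W^{1,\infty}_tL^2_r$ on compact sets. They therefore converge locally uniformly to
$\Psi$ and $A$. It remains to show that $\sqrt{\rho^n}\,\Pi^n(X^n)\to\sqrt\rho\,\Pi(X)$ in $L^2_\loc$.
The proof for $\Lambda$ is identical.

Fix $T$ and $R$, and extend $\Pi$ by zero to negative arguments. By Lemma~\ref{tube}, $X^n$ maps
$[0,T]\times[0,R]$ into $J_n=[-C\varepsilon_n,Y]$, where $Y$ is fixed and $\varepsilon_n$ is defined in
Lemma~\ref{init}. Since $X^n_r=\ell\rho^n$, every Borel function $\phi$ satisfies
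\begin{equation}\label{push}
\int_0^R|\phi(X^n)|^2\ell\rho^n\dd r\le\|\phi\|^2_{L^2(J_n)}.
\end{equation}
The same inequality holds for $X$ and $\rho$, with $[0,Y]$ in place of $J_n$. By Lemma~\ref{init},
$\|\Pi^n-\Pi\|_{L^2(J_n)}\to0$. So \eqref{push} allows us to replace $\Pi^n$ by $\Pi$. It then allows us
to replace $\Pi$ by a bounded continuous function, with an arbitrarily small error. For such a function
the convergence follows from $X^n\to X$ a.e. and $\sqrt{\rho^n}\to\sqrt\rho$ in $L^2_\loc$.
\end{proof}

\begin{lemma}[Lorentz Force]\label{lim3}
We have $\sqrt{\rho^n}\,\bW^n\rightharpoonup\sqrt\rho\,\bW$ in $L^2_\loc$. Moreover,
\[
\rho^n(\bE^n+\bu^n\times\bB^n)\to\rho(\bE+\bu\times\bB)
\]
when tested against bounded functions of compact support.
\end{lemma}

\begin{proof}
By \eqref{rayest}, $\sqrt{\rho^n}\,\bW^n$ is bounded in $L^2_\loc$. Its weak limit is $\sqrt\rho\,\bW$,
because $\sqrt{\rho^n}$ converges strongly and $\bW^n$ converges weakly in $L^2_\loc$. Write the force as
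\[
\sqrt{\rho^n}\,(\sqrt{\rho^n}\,\bE^n)+(\sqrt{\rho^n}\,\bu^n)\times(\sqrt{\rho^n}\,\bB^n).
\]
In each product, the first factor converges strongly in $L^2_\loc$, by Lemmas~\ref{lim1} and
\ref{lim2}, and the second converges weakly.
\end{proof}

\section{Proof of the Main Theorems}

Part 1 of Theorem~\ref{main2} follows from Lemmas~\ref{trunc}, \ref{lembee}, and \ref{remove} and
Proposition~\ref{ray}. The convergence in Part 2 was proved in \S5. We now verify that the limit
satisfies Definition~\ref{def} and \eqref{mainest}. This also proves Theorem~\ref{main1}.

\smallskip
\noindent\textbf{1. Estimates.} We integrate \eqref{bee} over an arbitrary time interval and use
$\cE^n(0)\to\cE_0$. Fatou's lemma and weak lower semicontinuity give $\cE(t)\le\cE_0$ for a.e. $t$. This
is (i). In the same way, \eqref{rayest} gives \eqref{mainest}. For the term $Q$, we apply Fatou's lemma
to $\iint_\Omega g(r-\xi t)Z^n\dd r\dd t$ and then take the supremum over $g\ge0$ with $\int g=1$.

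\smallskip
\noindent\textbf{2. The equations away from the axis.} By Lemmas~\ref{lim1}--\ref{lim3}, every term in
\eqref{fluid} and \eqref{maxwell} converges in the sense of distributions on
$[0,\infty)\times(0,\infty)$. The initial terms converge by Lemma~\ref{init}. The friction tends to zero
in $L^1_\loc$ by Lemma~\ref{density}. This proves (ii), and it proves the evolution equations for the
field on $\{r>0\}$.

Let $\psi\in C^1$ be convex with bounded derivative. Lemma~\ref{lim1} applies to $\eta^\psi$, to
$q^\psi$, and to the first term of \eqref{G}. The factor $\av{\psi'}$ is bounded and converges a.e. on
$\{\rho>0\}$. Hence $\sqrt{\rho^n}\av{\psi'}(1,v^n,w^n)$ converges strongly in $L^2_\loc$. As in
Lemma~\ref{lim3}, the force term in \eqref{G} converges. Since $D^\psi\ge0$, we obtain (iv).

\smallskip
\noindent\textbf{3. The conservation laws across the axis.} Each function $P$ in \eqref{cons} has the
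form $\phi(X)$ on $\{\rho>0\}$, with $\phi\in\{1,\Lambda,\Pi\}\subset L^2_\loc$. First let $\phi$ be
continuous, and put $\mathcal G=\int_0^X\phi$. By \eqref{pot} and Lemma~\ref{lim2},
\[
\mathcal G_r=r\rho\,\phi(X),\qquad \mathcal G_t=-r\rho u\,\phi(X),\qquad \mathcal G(t,0)=0,\qquad
\mathcal G(0,r)=\int_0^{X_0(r)}\phi.
\]
Let $\zeta\in C^2_c([0,\infty)^2)$, which need not vanish at $r=0$. Integration by parts gives
\[
\iint\rho\,\phi(X)(\zeta_t+u\zeta_r)\,r\dd r\dd t+\int\rho_0\,\phi(X_0)\,\zeta(0,r)\,r\dd r=0.
\]
By \eqref{push} and the energy bound, this identity extends to every $\phi\in L^2_\loc$. Now take any
smooth test function on $[0,\infty)\times\R^3$, and let $\zeta$ be its integral over the angle and over
$x_3$. The azimuthal and axial fluxes integrate to zero, and we obtain \eqref{cons}.

\smallskip
\noindent\textbf{4. The Maxwell equations across the axis.} We multiply a test field by
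$\chi(r/\epsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. On the
support of the test field, the terms containing $\chi'$ are bounded by
\[
\frac C\epsilon\iint_{\{r<2\epsilon\}}|(\bE,\bB)|\dd\mathbf x\dd t
\le C\|(\bE,\bB)\|_{L^2(\{r<2\epsilon\})}\longrightarrow0.
\]
The other terms converge, since $\bE$, $\bB$, and $\bj$ are locally integrable. So the evolution
equations for $\bE$ and $\bB$ hold on $[0,\infty)\times\R^3$. We take their divergence and use
\eqref{cons} with $P=1$. This shows that $\dv\bB$ and $\dv\bE-\sum_ie_i\rho_i$ keep their initial values
$0$ and $d$. Thus (iii) holds, and the proofs are complete. \qed

\appendix
\section{Construction of Approximate Initial Data}

Let the data be as in Theorem~\ref{main1}, and take $\ell=r$ in \eqref{pot}. Since $\cE_0<\infty$, we
have $\rho_0\ge\rho^*/2$ outside a set of finite $r\dd r$-measure. So $X_0$ maps $[0,\infty)$ onto
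itself. It carries $\rho_0r\dd r$ to Lebesgue measure, and it is injective on a set of full
$\rho_0r\dd r$-measure. Hence \eqref{LP}, imposed a.e. on $\{\rho_0>0\}$, defines $\Lambda$ and $\Pi$
a.e. on $(0,\infty)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Abound}
|A_0(r)|\le\|B_{2,0}\|_{L^2(r\dd r)}|\log r|^{\frac12},\qquad
\big|\Psi_0(r)-\tfrac12B_*r^2\big|\le r\|B_{3,0}-B_*\|_{L^2(r\dd r)}.
\end{equation}
Since $\rho_0\in L^\gamma_\loc(r\dd r)$, it follows that $\Lambda,\Pi\in L^2_\loc([0,\infty))$. We extend
both functions by zero to negative arguments.

\begin{lemma}\label{init}
There are $\delta_n\to0$ and regular data for $\delta=\delta_n$ with the following properties, where
$\varepsilon_n=\max_i\delta_n^{(\gamma_i-1)/(2\gamma_i)}$.
\begin{enumerate}
\item[\rm(i)] $\cE^n(0)\to\cE_0$. Moreover, $\rho_0^n\to\rho_0$ in $L^\gamma_\loc([0,\infty);r\dd r)$, and
$(\sqrt{\rho_0^n}\,\bu_0^n,\bW_0^n)\to(\sqrt{\rho_0}\,\bu_0,\bW_0)$ in $L^2(r\dd r)$.
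\item[\rm(ii)] $\|(\Lambda^n-\Lambda,\Pi^n-\Pi)\|_{L^2(-C\varepsilon_n,Y)}\to0$ for all $C,Y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\rho^n=\min\{\max\{\rho_0,1/n\},n\}$ for $r\in[1/n,n]$, and $\tilde\rho^n=\rho^*$ for all other
$r\in\R$. For large $n$, $\tilde\rho^n$ lies between $\rho_0$ and $\rho^*$ at each point of $(0,\infty)$.
By dominated convergence, $\tilde\rho^n\to\rho_0$ in $L^\gamma_\loc$, and
$H(\tilde\rho^n|\rho^*)\to H(\rho_0|\rho^*)$ in $L^1(r\dd r)$. Let $\rho_0^n$ be a mollification of
$\tilde\rho^n$ that is fine enough to preserve these limits. Next, approximate $\sqrt{\rho_0}\,\bu_0$ and
$\bW_0$ in $L^2(r\dd r)$ by functions $\mathbf g^n$ and $\bW_0^n$ in $C^\infty_c((0,\infty))$, and set
$\bu_0^n=\mathbf g^n/\sqrt{\rho_0^n}$. The approximate data need not satisfy Gauss's law, which is not
used in \S\S3--5. Finally, choose $\delta_n$ to the left of the supports of all these perturbations, and
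so small that
\begin{equation}\label{delta}
\varepsilon_n\big(1+|A_0^n(0)|^2\big)\le1/n.
\end{equation}
This is possible because $A_0^n$ does not depend on $\delta_n$. Then (i) holds.

We have $X_0^n\to X_0$ and $\Psi_0^n\to\Psi_0$ locally uniformly. Applying \eqref{Abound} to differences
shows that $A_0^n\to A_0$ in $L^q_\loc([0,\infty);r\dd r)$ for every $q<\infty$. By (i) and \eqref{delta},
\[
\sqrt{\ell\rho_0^n}\,(w_0^n+eA_0^n)\to\sqrt{r\rho_0}\,(w_0+eA_0)\qquad
\text{in }L^2_\loc([0,\infty);{\rm d}r).
\]
Changing variables, we find
\[
\int_0^\infty\Pi^n\phi\to\int_0^\infty\Pi\phi,\qquad \int_0^\infty|\Pi^n|^2\phi\to\int_0^\infty|\Pi|^2\phi
\]
for every $\phi\in C_c([0,\infty))$. Hence $\Pi^n\to\Pi$ strongly in $L^2(0,Y)$. The same argument applies
to $\Lambda^n$. For $X<0$, we have $\Pi^n(X)=eA_0^n(0)$ and $\Lambda^n(X)=eB_*X/\rho^*$. So \eqref{delta}
handles the interval $(-C\varepsilon_n,0)$, and (ii) follows.
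\end{proof}

\begin{thebibliography}{99}

\bibitem{CCCY} J.~A. Carrillo, S.~R. Charles, G.-Q. Chen, and D. Yuan,
Nonlinear stability and instability of finite-energy solutions of the compressible Euler--Riesz equations
with general pressure laws, arXiv:2607.26782, 2026.

\bibitem{CHWY1} G.-Q. Chen, L. He, Y. Wang, and D. Yuan,
Global solutions of the compressible Euler--Poisson equations with large initial data of spherical symmetry,
\emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{CHWY2} G.-Q. Chen, L. He, Y. Wang, and D. Yuan,
Global solutions of the compressible Euler--Poisson equations for plasma with doping profile for large
initial data of spherical symmetry, arXiv preprint, 2023.

\bibitem{CHLWW} G.-Q. Chen, F. Huang, T. Li, W. Wang, and Y. Wang,
Global finite-energy solutions of the compressible Euler--Poisson equations for general pressure laws with
large initial data of spherical symmetry, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2305.12615.

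\bibitem{CJW} G.-Q. Chen, J.~W. Jerome, and D. Wang,
Compressible Euler--Maxwell equations, \emph{Transport Theory Statist. Phys.} 29 (2000), 311--331.

\bibitem{CP10} G.-Q. Chen and M. Perepelitsa,
Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow,
\emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{CP15} G.-Q. Chen and M. Perepelitsa,
Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial
data, \emph{Comm. Math. Phys.} 338 (2015), 771--800.

\bibitem{CW} G.-Q. Chen and Y. Wang,
Global solutions of the compressible Euler equations with large initial data of spherical symmetry and
positive far-field density, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 1699--1771.

\bibitem{DIP} Y. Deng, A.~D. Ionescu, and B. Pausader,
The Euler--Maxwell system for electrons: global solutions in 2D,
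\emph{Arch. Ration. Mech. Anal.} 225 (2017), 771--871.

\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo,
Convergence of the fractional step Lax--Friedrichs scheme and Godunov scheme for the isentropic system of gas
dynamics, \emph{Comm. Math. Phys.} 121 (1989), 63--84.

\bibitem{DiPerna} R.~J. DiPerna,
Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{Duan} R. Duan,
Global smooth flows for the compressible Euler--Maxwell system. The relaxation case,
\emph{J. Hyperbolic Differ. Equ.} 8 (2011), 375--413.

\bibitem{GM} P. Germain and N. Masmoudi,
Global existence for the Euler--Maxwell system, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 469--503.

\bibitem{GS} R. Glassey and J. Schaeffer,
On the ``one and one-half dimensional'' relativistic Vlasov--Maxwell system,
\emph{Math. Methods Appl. Sci.} 13 (1990), 169--179.

\bibitem{GIP} Y. Guo, A.~D. Ionescu, and B. Pausader,
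Global solutions of the Euler--Maxwell two-fluid system in 3D, \emph{Ann. of Math.} 183 (2016), 377--498.

\bibitem{HPWWZ} F. Huang, R. Pan, T. Wang, Y. Wang, and X. Zhai,
Vanishing viscosity limit for isentropic Navier--Stokes equations with density-dependent viscosity,
arXiv:1009.3978, 2010.

\bibitem{IL} A.~D. Ionescu and V. Lie,
Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity,
\emph{Adv. Math.} 325 (2018), 719--769.

\bibitem{LW} P.~G. LeFloch and M. Westdickenberg,
Finite energy solutions to the isentropic Euler equations with geometric effects,
\emph{J. Math. Pures Appl.} 88 (2007), 389--429.

\bibitem{LPS} P.-L. Lions, B. Perthame, and P.~E. Souganidis,
Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in
Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor,
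Kinetic formulation of the isentropic gas dynamics and $p$-systems,
\emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{Murat} F. Murat,
L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$,
\emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{Natalini} R. Natalini,
The bipolar hydrodynamic model for semiconductors and the drift-diffusion equations,
\emph{J. Math. Anal. Appl.} 198 (1996), 262--281.

\bibitem{PWG} Y.-J. Peng, S. Wang, and Q. Gu,
Relaxation limit and global existence of smooth solutions of compressible Euler--Maxwell equations,
\emph{SIAM J. Math. Anal.} 43 (2011), 944--970.

\bibitem{Wagner} D.~H. Wagner,
Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions,
\emph{J. Differential Equations} 68 (1987), 118--136.

\end{thebibliography}
\end{document}
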